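\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\dis}{\mathcal D}
\newcommand{\PP}{\mathscr P}
\newcommand{\ee}{\mathbf e}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\argmin}{arg\,min}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the partially wetted crystalline flow]{Partial wetting in the Blume--Emery--Griffiths model: a short proof of the crystalline limit flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

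\begin{document}

\begin{abstract}
Cicalese, Fusco and Savar\'e showed that the lattice minimizing movements of an octagonal crystal in the Blume--Emery--Griffiths model, partially wetted by a conserved surfactant, converge to a motion of octagons with quantized velocities. We give a short and self-contained proof of their theorem. A count along rows and columns gives the energy of an optimally wetted crystal, and this formula determines the shape of the minimizers in all regimes at once. The velocities follow from one energy inequality, summed over many time steps. The argument also sharpens the law of motion: when the surfactant covers more than the diagonal sides, it identifies the velocity of the horizontal and vertical sides, which was known only to lie between two consecutive quantized values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a ferromagnetic spin system on $\e\ZZ^2$ evolves by the implicit scheme of Almgren, Taylor and Wang \cite{ATW} (see also \cite{LS}), with a time step comparable to $\e$. Then the lattice remains visible as $\e\to0$: facets move with quantized velocities, and long facets are pinned. This was discovered by Braides, Gelli and Novaga \cite{BGN} and has since been studied for other media, patterns and lattices (see \cite{BCY,BSc,Sc} and the book \cite{BS}, and \cite{CDGM} for a scheme without pinning). In the Blume--Emery--Griffiths (BEG) model \cite{BEG} the two phases $\pm1$ are joined by a third one, labelled $0$. For $k\in(1/3,1)$ the energy
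\begin{equation}\label{eq:BEG}
\mathcal E_\e(u)=\sum_{n.n.}\e\bigl(1-u(p)u(q)-k(1-(u(p)u(q))^2)\bigr)
\end{equation}
makes this phase a surfactant. Its $\Gamma$-limit, computed in \cite{ACS}, is a crystalline perimeter with an octagonal Wulff shape.

The corresponding evolution was introduced by Cicalese, Fusco and Savar\'e. Their scheme has time step $\tau=\zeta\e$ and penalizes changes in the number of surfactant particles with a weight $\e^\gamma$. For $\gamma<2$ this number keeps its initial value $C_\e$. They studied completely wetted crystals in \cite{CFS1} and partially wetted ones in \cite{CFS2}. The main theorem of the second paper \cite[Theorem 3.18]{CFS2} concerns an initial octagon, with sides of lengths $P_i$ parallel to the axes and diagonal sides of lengths $D_i$, such that
\begin{equation}\label{eq:partial}
0<\lambda:=\lim_{\e\to0}\e C_\e<\sum P_i+\sum\frac{D_i}{\sqrt2}.
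\end{equation}
It states that the discrete evolutions converge to a shrinking octagon for as long as \eqref{eq:partial} persists. Following \cite{CFS2}, we distinguish three stages. The formulas below hold when the argument of the integer part is not an integer.

\smallskip
\noindent{\bf Stage one: $\lambda<\sum D_i/\sqrt2$.} The diagonal sides are pinned, and the parallel sides have velocity $\frac1\zeta\lfloor4\zeta/P_i\rfloor$.

\smallskip
\noindent{\bf Stage two: $\lambda>\sum D_i/\sqrt2$.} The diagonal sides have velocity $\frac1{\sqrt2\zeta}\lfloor\sqrt2\zeta(1+k)/D_i\rfloor$. With $x=2\zeta(1-k)/P_i$, the velocity of a parallel side is shown in \cite{CFS2} to lie between $\lfloor x\rfloor/\zeta$ and $\lceil x\rceil/\zeta$. We find that it equals $\lfloor x\rfloor/\zeta$.

\smallskip
\noindent{\bf Stage three: $\lambda=\sum D_i/\sqrt2$.} The limit is still an octagon, but the theorem gives no law of motion.

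\smallskip
The proof in \cite{CFS2} takes from \cite{CFS1} the connectedness and inclusion of the minimizers, two lemmas on their local structure, and the passage to the limit. It then analyses a single time step in four different situations, by means of many local modifications of the minimizer. Our proof uses none of these results. It rests on two observations.

The first is that the surfactant can be eliminated from the problem. The energy of an optimally wetted quasi-octagon is given by an explicit formula $W$, and the same formula bounds from below the energy of an arbitrary configuration (Lemma~\ref{lem:W}). Connectedness, inclusion and the shape of the minimizer then come out of a single inequality.

The second is that the individual displacements need not be computed. Up to a bounded remainder, $W$ is the maximum of two affine functions of the positions of the eight sides. In one step the remainder is as large as the terms that drive the motion, but over many steps it telescopes. Jensen's inequality then gives the velocities in stages one and two together. Stage three needs only rough bounds.

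Several ingredients come from earlier work. Quasi-octagons, and the idea of adding or removing a layer to bound the displacements, are taken from \cite{CFS2}. The identity \eqref{eq:E} appears in \cite{CFS1} for completely wetted crystals, and the evaluation of the dissipation by layers goes back to \cite{BGN}. Comparing the vertex boundary of a lattice set with that of a circumscribed polygon is familiar from discrete isoperimetric problems \cite{GLMS,Si,VB}. The second step of Proposition~\ref{prop:shape} is a discrete relative of the $L^\infty$ estimate of \cite{LS}. Passing to the limit in a summed energy inequality is a standard device for gradient flows \cite{AGS}.

Section~\ref{sec:prelim} describes the scheme and computes the wetting energy. Section~\ref{sec:main} treats one time step, then the three stages, and ends with the limit flow (Theorem~\ref{thm:main}). We do not discuss the cases $\lambda=0$ and $\gamma=2$, which are the subject of separate results in \cite{CFS2}.

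\section{Setting and preliminary results}\label{sec:prelim}

\subsection{Notation}
We write $\NN=\{1,2,\dots\}$. Points of the lattice are \emph{sites}, unordered pairs of nearest neighbours are \emph{bonds}, and connectedness refers to bonds. For disjoint $X,Y\subset\ZZ^2$, let $b(X,Y)$ be the number of bonds from $X$ to $Y$, and let $\Per(X)=b(X,\ZZ^2\setminus X)$. Thus for finite $X$, each maximal segment of $X$ in a row or a column contributes $2$ to $\Per(X)$. The set of sites outside $X$ with a neighbour in $X$ is $\partial^+X$.

Let $\psi\colon[0,\infty)\to\RR$ be the convex function that equals $n(n+1)/2$ at each integer $n$ and is affine in between. Its slope on $[n,n+1]$ is $n+1$. Hence, for $x\ge0$,
\begin{equation}\label{eq:floor}
\argmin_{V\ge0}\bigl(\psi(V)-xV\bigr)=\lfloor x\rfloor_*:=
\begin{cases}\{\lfloor x\rfloor\}&\text{if }x\notin\NN,\\ [x-1,x]&\text{if }x\in\NN.\end{cases}
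\end{equation}

\subsection{The scheme}
Fix $k\in(1/3,1)$, $\zeta>0$ and $\gamma\in(0,2)$, and put $\tau=\zeta\e$. A \emph{configuration} is a map $u\colon\e\ZZ^2\to\{1,0,-1\}$ with finitely many zeros. Its three level sets are denoted by $I_u$, $Z_u$ and $M_u$, in this order. A \emph{minimizing movement} is a sequence $(u_j)_{j\ge0}$ in which $u_{j+1}$ minimizes
\begin{equation}\label{eq:scheme}
u\mapsto\mathcal E_\e(u)+\frac1\tau\Bigl(\sum_{p\in I_u\triangle I_j}\e^2d_{I_j}(p)+\e^\gamma\,|\#Z_u-\#Z_j|\Bigr).
\end{equation}
Here $I_j=I_{u_j}$ and $Z_j=Z_{u_j}$, and $d_J(p)$ is the $\ell^1$-distance of $p$ from $J$ if $p\notin J$, and from the complement of $J$ in the lattice if $p\in J$. We always take $I_0$ finite. Minimizers exist, since \eqref{eq:scheme} takes finitely many values below any level. We denote by $A_\e(t)$ the union of the closed squares of side $\e$ centred at the points of $I_{\lfloor t/\tau\rfloor}$.

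From now on configurations and distances are rescaled to $\ZZ^2$, while $A_\e(t)$ keeps its meaning. We set
\[
\sigma=1-k\in(0,\tfrac23),\qquad\delta=\e/\zeta,\qquad C=C_\e=\#Z_0,\qquad\dis(I,J)=\sum_{p\in I\triangle J}d_J(p).
\]
In $\mathcal E_\e/\e$ a bond from $I_u$ to $M_u$ costs $2$, each of the $2\#Z_u+\frac12\Per(Z_u)$ bonds touching $Z_u$ costs $\sigma$, and the other bonds cost nothing. So $\mathcal E_\e(u)/\e=E(u)+2\sigma\#Z_u$, where
\begin{equation}\label{eq:E}
E(u)=2b(I_u,M_u)+\frac\sigma2\Per(Z_u)=\frac\sigma2\bigl(\Per(I_u)+\Per(I_u\cup Z_u)\bigr)+(2-\sigma)\,b(I_u,M_u).
\end{equation}

The next fact is \cite[Lemma 5.1]{CFS1}; we include the short proof.

\begin{lemma}\label{lem:mass}
For small $\e$ and every $j$, the set $I_j$ is finite, $\#Z_j=C$, and $u_{j+1}$ minimizes $E(u)+\delta\dis(I_u,I_j)$ under the constraint $\#Z_u=C$.
\end{lemma}

\begin{proof}
If $I_j$ is finite, so is $I_{j+1}$, by comparison with $u_j$. Divide \eqref{eq:scheme} by $\e$. Switching one site between $0$ and $-1$ changes the energy by at most $8$ and does not affect $\dis$. If $\#Z_{j+1}\ne\#Z_j$, one such switch lowers the last term by $\e^{\gamma-2}/\zeta>8$, contrary to minimality.
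\end{proof}

\subsection{Discrete sets}
Let $\nu_0,\dots,\nu_7$ be the vectors $(1,0),(1,1),(0,1),\dots,(1,-1)$ in counterclockwise order, with indices modulo $8$. Even indices will label the parallel sides and odd indices the diagonal ones. Let $\ee_0,\dots,\ee_7$ be the standard basis of $\RR^8$. For $h\in\RR^8$ put
\[
\Omega(h)=\{x\in\RR^2:\nu_i\cdot x\le h_i\text{ for all }i\},\qquad
\ell_i(h)=\begin{cases}h_{i-1}+h_{i+1}-2h_i&i\text{ even},\\ h_{i-1}+h_{i+1}-h_i&i\text{ odd}.\end{cases}
\]
If all $\ell_i(h)\ge0$, we call $\Omega(h)$ an \emph{octagon}, and a \emph{nondegenerate} one if all $\ell_i(h)>0$. Its side $i$ lies on the line $\nu_i\cdot x=h_i$ and has length $P_i=\ell_i(h)$ for even $i$ and $D_i=\sqrt2\,\ell_i(h)$ for odd $i$. If $h\in\ZZ^8$, its vertices are sites and side $i$ contains $\ell_i(h)+1$ sites.

For $h\in\ZZ^8$ let $O(h)=\Omega(h)\cap\ZZ^2$, and let $O^-(h)$ consist of those $p\in O(h)$ with $\nu_i\cdot p<h_i$ for all even $i$. Define
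\[
L(h)=2+\sum_{i\ \ev}h_i,\qquad B(h)=4+\sum_{i\ \od}h_i=4+\sum_i\ell_i(h),\qquad N(h)=\sum_{i\ \od}\ell_i(h)=2L(h)-B(h).
\]
For a finite nonempty $X\subset\ZZ^2$ let $h_i(X)=\max_{p\in X}\nu_i\cdot p$, so that $\Omega(h(X))$ is the octagon circumscribed about $X$. We abbreviate $\ell_i(h(X))$ to $\ell_i(X)$, and likewise for other functions of $h$. Note that $L(X)$ is the number of rows plus the number of columns of the bounding box of $X$. For even $i$, the \emph{slice} $\PP_i(X)$ is the set of $p\in X$ with $\nu_i\cdot p=h_i(X)$, and $s_i(X)=\#\PP_i(X)$.

\begin{definition}\label{def:quasi}
A finite nonempty set $Q\subset\ZZ^2$ is a \emph{quasi-octagon} if $O^-(h(Q))\subset Q$ and, for every even $i$, the slice $\PP_i(Q)$ is a segment and $\ell_i(Q)\ge4$.
\end{definition}

Apart from the first and the last, each row of a quasi-octagon $Q$ is a row of $O(h(Q))$ deprived of at most its two ends. Hence all rows of $Q$ are segments, and consecutive rows overlap or touch at a corner. The same holds for columns. Moreover, for any $g\in\ZZ^8$ the set $Q\cap O(g)$ is again a quasi-octagon, provided that its four lengths $\ell_i$ with even index are at least $4$.

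\subsection{The wetting energy}

\begin{lemma}\label{lem:count}
Let $I_u$ be finite and let $X\subset I_u$ be nonempty and connected. Then
\[
\#\partial^+I_u\ge B(X),\qquad b(I_u,M_u)\ge\max\{2L(X)-2\#Z_u,\ B(X)-\#Z_u\}.
\]
\end{lemma}

\begin{proof}
Since $L$ and $B$ are monotone, we may assume that $X$ is a component of $I_u$. In each row and each column that meets $X$, take the two outermost bonds leaving $X$. This gives $2L(X)$ bonds with outer ends in $\partial^+I_u$. A site is the outer end of at most two of them, one horizontal and one vertical. It suffices to show that at most $N(X)$ sites are used twice. Indeed, there are then at least $2L(X)-N(X)=B(X)$ outer ends, and at most $\min\{2\#Z_u,\#Z_u+N(X)\}$ of the bonds end in $Z_u$.

Let $z$ be the outer end of a rightward bond and of an upward bond. The half-lines going right and up from $z$ miss $X$, and the left neighbour of $z$ is in $X$. By connectedness, $X$ misses the whole quadrant $\{p:p_1\ge z_1,\ p_2\ge z_2\}$. Fix $q\in X$ with $q_1+q_2=h_1(X)$. Then $q_1<z_1\le h_0(X)$ or $q_2<z_2\le h_2(X)$. Each row and each column contains at most one such $z$, so there are at most $h_0(X)-q_1+h_2(X)-q_2=\ell_1(X)$ of them. The other three orientations are symmetric.
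\end{proof}

For $h\in\ZZ^8$ and for a quasi-octagon $Q$ we define
\begin{align*}
\Phi(h)&=2\sigma L(h)+(2-\sigma)\max\{2L(h)-2C,\ B(h)-C\},\\
W(Q)&=\min_{S\subset\{0,2,4,6\}}\Bigl(2\sigma L(Q)+\sigma\#S+(2-\sigma)\max\Bigl\{2L(Q)-2C,\ B(Q)-C,\sum_{i\ \ev,\ i\notin S}s_i(Q)\Bigr\}\Bigr).
\end{align*}
One should think of $S$ as the set of slices whose outer face is allowed to be wet. The function $\Phi$ is affine on each of the half-spaces $\{N\ge C\}$ and $\{N\le C\}$, with gradient $f$ given by
\begin{equation}\label{eq:f}
(f_\ev,f_\od)=(4,0)\quad\text{on }\{N\ge C\},\qquad(f_\ev,f_\od)=(2\sigma,2-\sigma)\quad\text{on }\{N\le C\}.
\end{equation}
In particular $\Phi$ is nondecreasing in each variable, with slope at most $4$. Moreover
\begin{equation}\label{eq:WPhi}
\Phi(Q)\le W(Q)\le\Phi(Q)+4\sigma\quad\text{if }B(Q)\ge C,\qquad W(Q)=\Phi(Q)\quad\text{if }N(Q)\ge C.
\end{equation}
For the upper bound take $S=\{0,2,4,6\}$. For the equality take $S=\emptyset$ and use $\sum s_i\le\sum_\ev(\ell_i+1)=2L-2N$.

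\begin{lemma}[Optimal wetting]\label{lem:W}
\leavevmode
\begin{itemize}
\item[(i)] For every quasi-octagon $Q$ there is a configuration $v$ with $I_v=Q$, $\#Z_v\le C$ and $E(v)\le W(Q)$.
\item[(ii)] Let $J$ be a quasi-octagon, and let $u$ be a configuration with $I_u$ finite and $\#Z_u=C$. Let $X$ be a component of $I_u\cap J$ with $\ell_i(X)\ge4$ for even $i$, and let $Y=(I_u\cap J)\setminus X$. Then there is a quasi-octagon $Q$ with $X\subset Q\subset J$, $h(Q)=h(X)$ and
\[
E(u)\ge W(Q)+\frac\sigma2\Per(Y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $L,B,N$ for the values at $Q$. We have $\Per(Q)=2L$, and a site of $\partial^+Q$ has one or two neighbours in $Q$. Call it \emph{double} in the second case. The set $O(h(Q))$ has $N$ double sites, and so $2L-N=B$ outer boundary sites. Deleting a site $p$ from its parallel side $i$ adds at most $p$ to the outer boundary and removes $p+\nu_i$ from it. Since $Q$ is obtained by such deletions, $\#\partial^+Q\le B$. Thus $Q$ has at least $N$ double sites.

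Fix an optimal $S$. Start with $1$ on $Q$ and $-1$ elsewhere, and turn sites of $\partial^+Q$ into surfactant one at a time, in the following order.
\begin{itemize}
\item[(a)] The double sites.
\item[(b)] The other sites in the bounding box. Suppose, say, that such a site lies directly above $Q$ and to the left of the part of $Q$ in its own row. Since consecutive rows overlap or touch, it belongs to a horizontal string of sites directly above $Q$ that ends on the right with a double site. We wet each string starting from its double site.
\item[(c)] For each $i\in S$, the sites of $\PP_i(Q)+\nu_i$, from one end to the other.
\end{itemize}
Stop when $C$ sites are wet or the list is exhausted, and call the result $v$. When it is added, each site has at least two neighbours that are in $Q$ or already wet, except the first site of each group in (c), which has one. Hence $\Per(I_v\cup Z_v)\le2L+2\#S$. The number of bonds from $Q$ to the phase $-1$ starts at $2L$, and drops by $2$ at each site in (a) and by $1$ afterwards. So it ends at $2L-2C$, or at a value at most $2L-N-C=B-C$, or at $\sum_{i\notin S}s_i(Q)$. Now apply \eqref{eq:E}.

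(ii) Let $Q$ be the union of $O^-(h(X))$ and the smallest segments containing the four slices of $X$. It is a quasi-octagon with $h(Q)=h(X)$. It lies in $J$, because $h(X)\le h(J)$ and the rows and columns of $J$ are segments.

Let $S_1$ be the set of even $i$ for which $\PP_i(X)$ is not a segment. Let $S_2$ be the set of even $i$ for which $I_u\cup Z_u$ meets the line $\nu_i\cdot p=h_i(X)+1$. Intersecting with $J$ does not increase the number of maximal segments in any row or column. Counting these segments gives
\[
\Per(I_u)\ge\Per(X)+\Per(Y)\ge2L(Q)+2\#S_1+\Per(Y),\qquad\Per(I_u\cup Z_u)\ge2L(Q)+2\#S_2.
\]
For even $i\notin S:=S_1\cup S_2$ we have $\PP_i(Q)\subset I_u$ and $\PP_i(Q)+\nu_i\subset M_u$. Hence $b(I_u,M_u)\ge\sum_{i\notin S}s_i(Q)$. Insert these three bounds and Lemma~\ref{lem:count} into \eqref{eq:E}.
\end{proof}

\section{The motion under partial wetting}\label{sec:main}

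Fix $R,\eta,\eta'>0$. We say that $J$ satisfies (H) if it is a quasi-octagon contained in the ball of radius $R/\e$ about the origin, and
\begin{align}
&\e\ell_i(J)\ge\eta\ \text{ for all even }i,\qquad\e(B(J)-C)\ge\eta,\tag{H1}\label{H1}\\
&N(J)\ge C-2\quad\text{or}\quad\e\ell_i(J)\ge\eta'\ \text{ for all odd }i.\tag{H2}\label{H2}
\end{align}
Positive constants $c$, terms $O(1)$ and the meaning of ``$\e$ small'' may depend on $k,\zeta,\gamma,R,\eta,\eta'$, but never on $j$.

Let $J$ satisfy (H). Put $h=h(J)$ and $\theta(p)=\min_i(h_i-\nu_i\cdot p)$. The function $\theta$ is $1$-Lipschitz for the $\ell^1$-distance, and
\begin{equation}\label{eq:depth}
\{\theta\ge1\}\subset J\subset\{\theta\ge0\},\qquad\theta\le d_J\le\theta+1\quad\text{on }J.
\end{equation}
Let $\omega_i=1$ for even $i$ and $\omega_i=2$ for odd $i$. Replacing $h$ by $h-a\omega$ lowers $\ell_i$ by $2a$ for even $i$ and does not change it for odd $i$. We define the \emph{core} of $J$ by
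\[
G=O(h-2r\omega),\qquad r=\lceil\e^{-2/3}\rceil.
\]
For small $\e$, condition \eqref{H1} shows that $G$ is connected, that $h(G)=h-2r\omega$, and that $B(G)=B(J)-16r\ge C$. Also $\theta\ge2r$ on $G$, and $d_J\le4r$ on $J\setminus G$.

\begin{proposition}[Shape of the minimizer]\label{prop:shape}
Suppose that $J=I_j$ satisfies {\rm(H)} and that $\e$ is small. Then $I=I_{j+1}$ is a quasi-octagon contained in $J$, the displacement $m=h(J)-h(I)$ is $O(1)$, and
\begin{equation}\label{eq:min}
W(I)+\delta\dis(I,J)\le W(Q)+\delta\dis(Q,J)\qquad\text{for every quasi-octagon }Q\supset G.
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_{j+1}$ and $F(v)=E(v)+\delta\dis(I_v,J)$.

\emph{First step: relaxing the constraint.} We claim that $F(u)\le F(v)$ whenever $I_v$ is finite, $G\subset I_v$ and $\#Z_v\le C$. By Lemma~\ref{lem:count}, $\#\partial^+I_v\ge B(G)\ge C$. So we can turn sites of $\partial^+I_v\cap M_v$ into surfactant until there are exactly $C$ zeros. By the first expression in \eqref{eq:E}, each change lowers $E$ by at least $2-2\sigma>0$. The claim now follows from Lemma~\ref{lem:mass}. Together with Lemma~\ref{lem:W}(i) it gives
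\begin{equation}\label{eq:upper}
F(u)\le W(Q)+\delta\dis(Q,J)\qquad\text{for every quasi-octagon }Q\supset G.
\end{equation}

\emph{Second step: $G\subset I$.} Let $U_a=\#(\{\theta\ge a\}\setminus I)$. For $r\le a\le2r$, let $v=1$ on $\{\theta\ge a\}$ and $v=u$ elsewhere. The cost of a bond in $E$ can increase only if it has an end in $\{\theta=a\}\setminus I$, and then by at most $2$. On the other hand, $\dis$ drops by at least $rU_a$. The first step gives $\delta rU_a\le8(U_a-U_{a+1})$, and therefore
\[
U_{2r}\le e^{-\delta r^2/8}U_r\le c\,\e^{-2}\exp\bigl(-\e^{-1/3}/(8\zeta)\bigr)<1.
\]
Thus $G\subset\{\theta\ge2r\}\subset I$.

\emph{Third step: the shape.} Let $X$ be the component of $I\cap J$ that contains $G$. Take $Y$ and $Q$ from Lemma~\ref{lem:W}(ii), and put $y=\Per(Y)$ and $m=h(J)-h(X)\in[0,4r]^8$. We have $\#Y\le y^2$, since $Y$ meets at most $y$ rows and $y$ columns, and $d_J\le4r$ on $Y$. Hence
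\begin{equation}\label{eq:lower}
F(u)\ge W(Q)+\delta\dis(Q,J)+\delta\,\#(Q\setminus X)+\delta\,\#(I\setminus J)+\frac\sigma2y-4\delta ry^2.
\end{equation}
We show that $y=O(1)$. Call the even indices \emph{long}, and call the odd ones long too if the second alternative in \eqref{H2} holds. Let $\mu$ be the largest $m_i$ with $i$ long. Then
\[
W(J)-W(Q)\le\Phi(h)-\Phi(h-m)+4\sigma\le c(1+\mu).
\]
This is clear if all indices are long. Otherwise $N(J)\ge C-2$, so that $\Phi(h)\le4L(h)-(2-\sigma)(2C-2)$, while $\Phi\ge4L-(2-\sigma)2C$ everywhere. By Lemma~\ref{lem:W}(ii) and \eqref{eq:upper},
\[
W(Q)+\frac\sigma2y\le E(u)\le F(u)\le W(J).
\]
So $y\le c(1+\mu)$, and then \eqref{eq:lower} gives
\[
\delta\dis(Q,J)\le c(1+\mu)+c\,\delta r(1+\mu)^2.
\]
Now take a long $i$ with $m_i=\mu$, and let $1\le a<\mu$. The line $\nu_i\cdot p=h_i-a$ misses $Q$. It contains at least $\ell_i(J)-2a\ge1/(c\e)$ sites with $\theta=a$, namely those of side $i$ of $O(g)$, where $g_i=h_i-a$ and $g_l=h_l-a\omega_l$ for $l\ne i$. By \eqref{eq:depth}, $\delta\dis(Q,J)\ge\mu(\mu-1)/c$. Since $\delta r\to0$, the last two estimates give $\mu=O(1)$, and so $y=O(1)$.

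For small $\e$ the last two terms of \eqref{eq:lower} therefore add up to at least $\sigma y/4$. Comparison with \eqref{eq:upper} forces $y=0$, $I\subset J$ and $X=Q$, that is, $I=Q$. Then $E(u)\ge W(I)$, and \eqref{eq:min} follows from \eqref{eq:upper}.

\emph{Fourth step: the diagonal displacements.} It remains to bound $m_i$ for odd $i$ when $N(J)\ge C-2$. For odd $i$ we have
\begin{equation}\label{eq:lengths}
\ell_i(I)-\ell_i(J)=m_i-m_{i-1}-m_{i+1},\qquad N(I)-N(J)=\sum_{l\ \od}m_l-2\sum_{l\ \ev}m_l.
\end{equation}
If $N(I)\le C$, the second identity gives $m_i\le2+8\mu$. If $N(I)>C$, we claim that $m_i=0$ or $\ell_i(I)\le2$, so that the first identity gives $m_i\le2+2\mu$. Suppose not, and let $Q'=J\cap O(h(I)+\ee_i)$. Side $i$ of $O(h(I)+\ee_i)$ has at least three sites, and an interior one belongs to $O^-(h)\subset J$. So $I\subsetneq Q'\subset J$. But $L(Q')=L(I)$ and $N(Q')\ge C$, whence $W(Q')=W(I)$ by \eqref{eq:WPhi}. This contradicts \eqref{eq:min}.
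\end{proof}

We record how to evaluate the dissipation when the displacements are bounded. Let $J$ satisfy (H), and let $Q$ be a quasi-octagon with $h(Q)=h(J)+O(1)$ and $\#(Q\setminus J)=O(1)$. The \emph{fibres} of side $i$ are the lattice lines through the $\ell_i(J)+1$ sites of side $i$ of $O(h(J))$, taken in the direction $\nu_i$ for even $i$ and vertically for odd $i$. Discard those that pass within a sufficiently large constant distance of an end of the side. For the remaining fibres $\Gamma$ put
\[
a_\Gamma=\Bigl(\max_{p\in J\cap\Gamma}\nu_i\cdot p-\max_{p\in Q\cap\Gamma}\nu_i\cdot p\Bigr)^+.
\]
The two maxima are within $1$ of $h_i(J)$ and $h_i(Q)$ respectively, so $a_\Gamma=O(1)$. Away from the ends of the sides and of the slices, $J$ coincides locally with a half-plane $\{\nu_i\cdot p\le\text{const}\}$. There $d_J$ takes the values $1,\dots,a_\Gamma$ on the sites removed from the end of $\Gamma$. Only $O(1)$ sites of $Q\triangle J$ escape this description, and $d_J=O(1)$ on them. Hence
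\begin{equation}\label{eq:fibres}
\dis(Q,J)=\sum_i\ \sum_{\Gamma\text{ fibre of side }i}\psi(a_\Gamma)+O(1).
\end{equation}

\subsection{Stages one and two: the velocities}

\begin{proposition}\label{prop:velocity}
Suppose that, along a sequence $\e\to0$, we have $\e C_\e\to\lambda$, the sets $I_j$ satisfy {\rm(H)} for $j\tau$ in a neighbourhood of $t$, and $\e h(I_{\lfloor\cdot/\tau\rfloor})$ converges uniformly there to a function $\bar h$ which is differentiable at $t$. Put $\ell_i(t)=\ell_i(\bar h(t))$ and assume $\lambda\ne\sum_\od\ell_i(t)$. Let $f$ be the first vector in \eqref{eq:f} if $\lambda<\sum_\od\ell_i(t)$, and the second one otherwise. Then for every $i$ the number $V_i=-\zeta\bar h_i'(t)$ minimizes
\[
\varphi_i(V)=\ell_i(t)\psi(V)-\zeta f_iV\qquad\text{on }[0,\infty).
\]
\end{proposition}

\begin{proof}
Fix a vector $n\in\ZZ^8$ with nonnegative entries; constants may now depend on $n$. Take $t'>t$ close to $t$, and put $j_0=\lfloor t/\tau\rfloor$, $j_1=\lfloor t'/\tau\rfloor$ and $\Delta=j_1-j_0$. For $j_0\le j\le j_1$ the numbers $N(I_j)-C$ have a common sign and are of order $1/\e$.

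\emph{First step: a competitor.} For such $j$ let $J=I_j$ and $h=h(J)$. We construct a quasi-octagon $Q\supset G$ with
\begin{equation}\label{eq:competitor}
W(Q)\le W(J)-f\cdot n,\qquad\dis(Q,J)\le\sum_i\ell_i(J)\psi(n_i)+O(1).
\end{equation}
In stage one take $Q=J\cap O(h-n)$. Then $h(Q)=h+O(1)$, so $N(Q)\ge C$ and
\[
W(Q)=\Phi(Q)\le\Phi(h-n)=W(J)-f\cdot n.
\]
In \eqref{eq:fibres} we have $a_\Gamma\le n_i$ on the fibres of side $i$, which gives the second inequality.

In stage two all eight lengths $\ell_i(J)$ are of order $1/\e$, by \eqref{H2}. Let $\kappa=\sum_in_i$. For even $i$, side $i$ of $O(h-n)$ has at least $s_i(J)-\kappa$ sites. Choose in it a segment with $\max\{1,s_i(J)-\kappa\}$ sites that differs from $\PP_i(J)-n_i\nu_i$ by $O(1)$ sites. Let $Q$ be the union of these four segments and $O^-(h-n)$. Then $h(Q)=h-n$, and $a_\Gamma=n_i$ on all but $O(1)$ fibres of side $i$. This gives the second inequality. For the first, note that for every $S$
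\[
\sum_{i\notin S}s_i(Q)\le\max\Bigl\{4,\ \sum_{i\notin S}s_i(J)-\kappa\Bigr\},\qquad4\le B(Q)-C=B(J)-C-\sum_{i\ \od}n_i.
\]
The entry $2L-2C$ is smaller than $B-C$ for both sets. So the maximum in the definition of $W$ drops by at least $\sum_\od n_i$, while $L$ drops by $\sum_\ev n_i$. This proves \eqref{eq:competitor}.

\emph{Second step: summation.} Insert \eqref{eq:competitor} into \eqref{eq:min} and sum over $j_0\le j<j_1$. The terms in $W$ telescope. With $\xi=(h(I_{j_0})-h(I_{j_1}))/\Delta$, formulas \eqref{eq:f} and \eqref{eq:WPhi} give $W(I_{j_1})-W(I_{j_0})\ge-\Delta f\cdot\xi-4\sigma$. Since the displacements are bounded and $\delta\Delta=O(1)$, we obtain
\[
\delta\sum_j\dis(I_{j+1},I_j)-\Delta f\cdot\xi\le\delta\Delta\sum_i\bigl(\ell_i(I_{j_0})+c\Delta\bigr)\psi(n_i)-\Delta f\cdot n+O(1).
\]
At least $\ell_i(I_{j_0})-c\Delta$ lattice lines are undiscarded fibres of side $i$ at all these steps. On each of them the $\Delta$ successive values of $a_\Gamma$ add up to $\Delta\xi_i+O(1)$. By \eqref{eq:fibres} and Jensen's inequality,
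\[
\delta\sum_j\dis(I_{j+1},I_j)\ge\delta\Delta\sum_i\bigl(\ell_i(I_{j_0})-c\Delta\bigr)\psi(\xi_i)-O(1).
\]
Combine the two estimates and divide by $\Delta$. As $\e\to0$,
\[
\delta\ell_i(I_{j_0})\to\frac{\ell_i(t)}\zeta,\qquad\delta\Delta\to\frac{t'-t}{\zeta^2},\qquad\xi\to\zeta\,\frac{\bar h(t)-\bar h(t')}{t'-t}.
\]
Letting $t'\downarrow t$ afterwards, we find $\sum_i\varphi_i(V_i)\le\sum_i\varphi_i(n_i)$. The integers $n_i\ge0$ are arbitrary, and each $\varphi_i$ is affine between consecutive integers. Hence each $V_i$ minimizes $\varphi_i$.
\end{proof}

\subsection{Stage three: bounds valid in every regime}
The constants in (i) and (ii) below do not depend on $\eta$ or $\eta'$. This is what keeps the evolution inside the class (H).

\begin{lemma}\label{lem:bounds}
In the setting of Proposition~\ref{prop:shape} the following hold for small $\e$.
\begin{itemize}
\item[(i)] $(m_i-1)\,\e\ell_i(I)\le8\zeta$ for every $i$.
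\item[(ii)] $(m_i+3)\,\e\ell_i(I)\ge\sigma\zeta/2$ for even $i$, and also for odd $i$ if $N(I)\le C-3$.
\item[(iii)] Let $\bar m=1+16\zeta/\eta$. If $(8\bar m+3)\eta'\le\sigma\zeta/2$, then $I$ satisfies \eqref{H2}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $m_i\ge2$, and use $Q=J\cap O(h(I)+\ee_i)$ in \eqref{eq:min}. By \eqref{eq:f} and \eqref{eq:WPhi}, $W(Q)\le W(I)+4+4\sigma\le W(I)+7$. On all but $O(1)$ fibres of side $i$, the set $Q\setminus I$ has a site with $\theta=m_i-1$. Hence $\delta(m_i-1)(\ell_i(I)-O(1))\le7$, which gives (i).

(ii) Use $Q=I\cap O(h(I)-3\ee_i)$. Replacing $h(I)$ by $h(I)-3\ee_i$ lowers $\Phi$ by at least $6\sigma$ if $i$ is even. It lowers $\Phi$ by $3(2-\sigma)\ge6\sigma$ if $i$ is odd and $N(I)\le C-3$. So $W(Q)\le W(I)-2\sigma$. The set $I\setminus Q$ has at most $3\ell_i(I)+O(1)$ sites, and $d_J\le m_i+3$ on it. Hence $2\sigma\le\delta(m_i+3)(3\ell_i(I)+O(1))$, which gives (ii).

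(iii) For even $l$ we have $\e\ell_l(I)\ge\eta/2$, so $m_l\le\bar m$ by (i). Suppose that $N(I)\le C-3$ and $\e\ell_i(I)<\eta'$ for some odd $i$. Then $m_i>8\bar m$ by (ii). By \eqref{eq:lengths}, $N(J)<N(I)$ and $\ell_i(J)<\ell_i(I)$. So $J$ violates \eqref{H2}, a contradiction.
\end{proof}

\subsection{The limit flow}

\begin{theorem}[Limit flow]\label{thm:main}
Let $\gamma<2$. Let $A$ be a nondegenerate octagon, and let $A_\e$ be octagons converging to $A$ in the Hausdorff distance. For each $\e$ let $(u_j)$ be a minimizing movement with $\{u_0=1\}=A_\e\cap\e\ZZ^2$ and $\#Z_0=C_\e$, and assume \eqref{eq:partial}.

Then every sequence $\e\to0$ has a subsequence for which there are $T\in(0,\infty]$ and octagons $A(t)=\Omega(\bar h(t))$, $0\le t<T$, with the following properties. The sets $A_\e(t)$ converge to $A(t)$ in the Hausdorff distance, locally uniformly on $[0,T)$, and $A(0)=A$. Each $\bar h_i$ is locally Lipschitz and nonincreasing, and the parallel sides have positive length. The time $T$ is that of complete wetting:
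\[
\lambda<\sum_{i\ \ev}P_i(t)+\sum_{i\ \od}\frac{D_i(t)}{\sqrt2}\qquad\text{for }t<T,
\]
and if $T<\infty$ the right-hand side tends to $\lambda$ as $t\uparrow T$. For almost every $t<T$, the inward normal velocities $v_i=-\bar h_i'/|\nu_i|$ satisfy the following.
\begin{itemize}
\item[(i)] If $\lambda<\sum_\od D_i(t)/\sqrt2$, then
\[
v_i\in\frac1\zeta\Bigl\lfloor\frac{4\zeta}{P_i(t)}\Bigr\rfloor_*\quad(i\text{ even}),\qquad v_i=0\quad(i\text{ odd},\ D_i(t)>0).
\]
Moreover $D_i'(t)\le0$, so a diagonal side that has vanished does not reappear during this stage.
\item[(ii)] If $\lambda>\sum_\od D_i(t)/\sqrt2$, then all $D_i(t)$ are positive and
\[
v_i\in\frac1\zeta\Bigl\lfloor\frac{2\zeta(1-k)}{P_i(t)}\Bigr\rfloor_*\quad(i\text{ even}),\qquad
v_i\in\frac1{\sqrt2\,\zeta}\Bigl\lfloor\frac{\sqrt2\,\zeta(1+k)}{D_i(t)}\Bigr\rfloor_*\quad(i\text{ odd}).
\]
\end{itemize}
\end{theorem}

\begin{proof}
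\emph{First step: compactness.} If $A_\e=\Omega(g^\e)$, then $I_0=O(h)$ with $h_i=\lfloor g_i^\e/\e\rfloor$. So for small $\e$ the set $I_0$ is a quasi-octagon, and $\Omega(\e h(I_0))\to A$. Fix $R$ such that $A$ lies in the open ball of radius $R$. Given a small $\eta>0$, choose $\eta'$ as in Lemma~\ref{lem:bounds}(iii) and smaller than all $D_i(0)/\sqrt2$. Then $I_0$ satisfies (H).

Let $j_\eta\le\infty$ be the first index at which \eqref{H1} fails. By Proposition~\ref{prop:shape}, Lemma~\ref{lem:bounds}(iii) and induction, the sets $I_j$ with $j<j_\eta$ satisfy (H). At each of these steps every $h_i$ decreases by an amount between $0$ and $c$. So the stopped functions
\[
t\mapsto\e h\bigl(I_{\min\{\lfloor t/\tau\rfloor,\,j_\eta\}}\bigr)
\]
are bounded and vary by at most $c(|t-t'|+\e)$ between times $t$ and $t'$. Apply the Arzel\`a--Ascoli theorem and a diagonal argument along a sequence $\eta\downarrow0$. We obtain a subsequence along which, for each of these $\eta$, the stopped functions converge locally uniformly on $[0,\infty)$ and $\tau j_\eta\to T_\eta\in(0,\infty]$.

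The limits are consistent, and define a locally Lipschitz nonincreasing function $\bar h$ on $[0,T)$, where $T=\sup_\eta T_\eta$. Write $\ell_i(t)=\ell_i(\bar h(t))\ge0$ and
\[
\rho(t)=\min\Bigl\{\ell_0(t),\ \ell_2(t),\ \ell_4(t),\ \ell_6(t),\ \sum_i\ell_i(t)-\lambda\Bigr\}.
\]
Then $\rho\ge\eta$ on $[0,T_\eta)$, and $\rho(T_\eta)=\eta$ if $T_\eta<\infty$. Every compact subset of $[0,T)$ lies in some $[0,T_\eta)$. By Definition~\ref{def:quasi}, the set $A_\e(t)$ is there within Hausdorff distance $c\e$ of $\Omega(\e h(I_{\lfloor t/\tau\rfloor}))$. The vertices of an octagon depend linearly on $h$, so the convergence follows.

\emph{Second step: the velocities.} In case (ii), condition \eqref{H2} gives $\ell_i(t)\ge\eta'$ for odd $i$. Put $V_i=-\zeta\bar h_i'$. By Proposition~\ref{prop:velocity} and \eqref{eq:floor}, in both cases $V_i\in\lfloor\zeta f_i/\ell_i(t)\rfloor_*$ whenever $\ell_i(t)>0$. With \eqref{eq:f}, these are the stated formulas. In case (i) and for odd $i$, we get $\zeta\ell_i'=-V_{i-1}-V_{i+1}\le0$ where $\ell_i>0$, while $\ell_i'=0$ almost everywhere on $\{\ell_i=0\}$.

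\emph{Third step: the final time.} Suppose $T<\infty$. Since $\bar h$ is monotone and bounded, it extends continuously to $T$, and $\rho(T)=0$. We have to exclude that $\ell_i(T)=0$ for some even $i$. Each $V_l(t)$ is a limit of averages of the displacements $m_l$. So Lemma~\ref{lem:bounds} gives, almost everywhere on $[0,T)$,
\begin{equation}\label{eq:limitbounds}
(V_l-1)\ell_l\le8\zeta\quad\text{for all }l,\qquad(V_i+3)\ell_i\ge\sigma\zeta/2\quad\text{for even }i.
\end{equation}

Suppose that $\ell_i(T)=0$ with $i$ even. The convex set $\Omega(\bar h(T))$ is not a point, because $\sum_l\ell_l(T)\ge\lambda>0$. Let $i^-$ and $i^+$ be the nearest indices before and after $i$ whose sides have positive length at time $T$. The angle from $\nu_{i^-}$ to $\nu_{i^+}$ through $\nu_i$ is at most $\pi$. Hence
\[
a^-\nu_{i^-}+a^+\nu_{i^+}=a\,\nu_i\qquad\text{for some }a^\pm>0,\ a\ge0.
\]
Move the origin to the point to which side $i$ has shrunk, so that $\bar h_i(T)=\bar h_{i^\pm}(T)=0$. For $t$ near $T$ we have $\bar h_i(t)\ge0$. The first bound in \eqref{eq:limitbounds} gives $\bar h_{i^\pm}(t)\le c(T-t)$, with $c$ independent of $t$. Let $x^-,x^+$ be the ends of side $i$ of $A(t)$, in counterclockwise order. Then
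\[
c(T-t)\ge a^-\nu_{i^-}\cdot x^-+a^+\nu_{i^+}\cdot x^+=a\,\bar h_i(t)+a^+\nu_{i^+}\cdot(x^+-x^-)\ge\ell_i(t)/c,
\]
because the angle from $\nu_i$ to $\nu_{i^+}$ lies in $(0,\pi)$. The second bound in \eqref{eq:limitbounds} now gives $V_i(t)\ge\frac1{c(T-t)}-3$. This is not integrable up to $T$, although $\bar h_i$ is bounded. The contradiction shows that $\sum_l\ell_l(T)=\lambda$.
\end{proof}

\begin{remark}
A subsequence is also extracted in the proof given in \cite{CFS2}, and this cannot be avoided. Let $A$ have $P_i=2\zeta(1-k)$ and $D_i=\sqrt2\,\zeta(1+k)$ for all $i$, and take $\lambda$ in the range of (ii). By the theorem, the octagon $(1+1/n)A$ does not move when $n$ is large. The octagon $(1-1/n)A$ moves with all $V_i=1$, for a time bounded below independently of $n$. Now let $A_\e$ alternate between these two families, with $n\to\infty$ and $\e\to0$ fast enough. The resulting evolutions have two different limits starting from $A$.
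\end{remark}

\begin{remark}
Beyond $T$ one still has convergence in $L^1_{\rm loc}(\RR^2)$. By Lemma~\ref{lem:mass},
\[
E(u_j)+\delta\sum_{l<j}\dis(I_{l+1},I_l)\le E(u_0)\le c/\e,
\]
so $\Per(I_j)\le c/\e$ for all $j$. For $a\ge1$, separating the sites with $d_{I_j}\le a$ from the others gives $\#(I_{j+1}\triangle I_j)\le ca^2\Per(I_j)+\dis(I_{j+1},I_j)/a$. Summing over $j$,
\[
|A_\e(t)\triangle A_\e(t')|\le c\bigl(a^2(|t-t'|+\e)+1/a\bigr).
\]
By $BV$ compactness and the Arzel\`a--Ascoli theorem, a further subsequence converges in $L^1_{\rm loc}(\RR^2)$, locally uniformly on $[0,\infty)$.
\end{remark}

\end{document}
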